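\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Welschinger invariants of the plane\\ blown up at arbitrarily many real points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Itenberg, Kharlamov and Shustin conjectured that, on the plane blown up at any number of real points, the purely real Welschinger invariants of the multiples $nD$ of an ample class are logarithmically equivalent to the genus zero Gromov--Witten invariants. We prove this up to sign and up to a sublinear correction of the class. For every number of points and every nef class $D$ with $-DK>0$, there are classes $D_n=nD+o(n)$, which may involve $o(n)$ additional real double and triple points, such that $\log|W(D_n)|\sim\log GW(D_n)\sim(-DK)\,n\log n$. The proof uses no positivity. We show that every power of the generating series of Welschinger invariants is linear in the Welschinger invariants of further blow-ups, and we combine this with an auxiliary polynomial and a zero estimate.
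\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

The Welschinger invariant \cite{W} is a signed count of the real rational curves through a real configuration of points. Its absolute value bounds the number of such curves from below, whatever the configuration. When all the points are real, this bound is expected to be almost as large as the number of complex curves.

Let $\PP^2_k$ be the plane blown up at $k$ generic real points, $K$ its canonical class, and $W(D)$ the purely real Welschinger invariant of a class $D$. Itenberg, Kharlamov and Shustin \cite{IKS2} showed, for every $k$ and under natural restrictions on $D$, that the genus zero Gromov--Witten invariants satisfy $\log GW(nD)\sim(-DK)\,n\log n$. They conjectured \cite[Conjecture 1]{IKS2} that, for ample $D$,
\begin{equation}\label{conj}
\lim_{n\to\infty}\frac{\log W(nD)}{n\log n}=-DK .
\end{equation}
Here one has to assume $-DK>0$. They proved (\ref{conj}) for $k\le3$ in \cite{IKS1}, for $k\le5$ in \cite{IKS3}, and for $k=6,7$ in \cite{IKS4,IKS5}. Formulas covering $k=8$ were found by Brugall\'e \cite{Br1}.

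These proofs express $W(D)$ as a sum of non-negative terms, and they rely on the Del Pezzo condition. For general $k$, the invariants are computed by Solomon's relations \cite{HS,Ch,CZ}, whose terms have both signs. The difficulty is to exclude massive cancellation. Recently Finashin and Kharlamov \cite{FK} treated conic bundles with arbitrary $K^2$ and related certain signed sums of Welschinger invariants to Gromov--Witten invariants. Their sums run over many classes and involve at most one real point.

In this paper we obtain the growth predicted by (\ref{conj}) for all $k$ and in all directions. Let $D$ be a nef class on $\PP^2_k$ with $-DK>0$. We show (Theorem \ref{main} and Corollary \ref{ray} in section \ref{asymptotics}) that there are classes $D_n$ with
$$
\|D_n-nD\|=o(n),\qquad
\lim_{n\to\infty}\frac{\log|W(D_n)|}{n\log n}
=\lim_{n\to\infty}\frac{\log GW(D_n)}{n\log n}=-DK .
$$
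The norm is the sum of the absolute values of the degree and of all the multiplicities. The class $D_n$ lives on the blow-up of $\PP^2_k$ at $o(n)$ further real points, where it has multiplicity $2$ or $3$. Consequently, for every generic position of all the points, the real rational curves in the class $D_n$ are as numerous as the complex ones in the logarithmic scale (Corollary \ref{curves}).

This falls short of (\ref{conj}) in two respects: we do not determine the sign of the invariants, and we do not show that one can take $D_n=nD$. On the other hand, there is no restriction on the number of points or on the size of the multiplicities of $D$.

The proof has two parts. The first concerns the generating series $V$ of the invariants $W(D)$. From one of Solomon's relations we derive a formula for curves with a fixed real triple point. It implies that the coefficients of $V^{j+1}$ are \emph{linear} combinations of Welschinger invariants with at most $j$ additional double and triple points. So it suffices to find a coefficient which is not too small in some polynomial in $V$ of comparatively low degree.

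The second part follows the Thue--Siegel scheme of transcendence theory. A count of parameters gives a polynomial $f$ in $V$ that vanishes to a very high order. A zero estimate, based on the Cremona symmetry of $V$, shows that the ray spanned by $D$ enters the Newton polyhedron of $f$ through a bounded face. The theorem of Duistermaat and van der Kallen \cite{DK} then provides powers of $f$ which have a non-zero \emph{integer} coefficient on this ray. The factorials in the denominators of $V$ turn these integers into factorially large invariants.

Section \ref{prelim} collects the known facts that we need. The triple point formulas are proved in section \ref{triple}. Section \ref{polynomials} contains the zero estimate and the construction of $f$, and section \ref{asymptotics} contains the asymptotic statements.

\section{Welschinger invariants of the blown-up plane}\label{prelim}

\subsection{Divisor classes}\label{classes}

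We assume $k\ge3$, since classes can be pulled back. Let $L,E_1,\ldots,E_k$ be the standard basis of $\Pic_k=\Pic(\PP^2_k)$, and regard $\Pic_k$ as a subgroup of $\Pic_{k+1}$. For $D=dL-\sum m_iE_i\in\Pic_k\otimes\R$ put
$$
\deg D=d,\qquad c(D)=-DK=3d-\sum m_i,\qquad \|D\|=|d|+\sum|m_i| .
$$
The dual norm of a linear form $\omega$ is also denoted by $\|\omega\|$.

Let $G=G_k$ be the group generated by the permutations of $E_1,\ldots,E_k$ and the reflection in $L-E_1-E_2-E_3$ (the quadratic Cremona transformation). It preserves $c$ and the intersection form. Consider the closed convex $G$-invariant cone
$$
\CC=\{D\in\Pic_k\otimes\R\ :\ c(D)\ge0,\ \ DE\ge0\ \text{ for all } E\in G\cdot E_1\}.
$$
The classes in $G\cdot E_1$ are effective, so $\CC$ contains all nef classes with $c(D)\ge0$. The orbit $G\cdot E_1$ contains the classes $E_i$ and $L-E_i-E_j$. Hence every $D\in\CC$ satisfies
\begin{equation}\label{ineq}
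m_i\ge0,\qquad m_i+m_j\le d\quad(i\ne j),\qquad \|D\|\le4d .
\end{equation}

\subsection{Welschinger invariants}\label{facts}

Let $D\in\Pic_k$. Choose a generic real tamed almost complex structure, $l$ generic pairs of conjugate points, and $c(D)-1-2l$ generic real points. The number $W(D,l)$ counts the real rational curves of class $D$ through these points, a curve with $\sigma$ solitary nodes having weight $(-1)^\sigma$. It is independent of the choices and is a deformation invariant \cite{W}. We put $W(D,l)=0$ if $c(D)-1-2l<0$, and we write $W(D)=W(D,0)$. The corresponding complex count is $GW(D)$.

We use the following standard properties.

\begin{enumerate}
\item[(P1)] $W(D)$ is $G$-invariant, and $|W(D)|\le GW(D)$.

\item[(P2)] If $GW(D)\ne0$, then $D^2\ge c(D)-2$, and either $D=E_i$ for some $i$, or all $m_i\ge0$ \cite{GP}.

\item[(P3)] $W(D)=1$ for $D=E_i$, and for $D=dL-(d-1)E_1$ and $D=dL-(d-1)E_1-E_2$ with $d\ge1$. In these classes there is a single curve, and it is smooth.

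\item[(P4)] Let $D\in\Pic_k$ and $E=E_{k+1}$. Then $W(D)$ is the same on $\PP^2_k$ and on $\PP^2_{k+1}$, and $W(D-E)=W(D)$ if $c(D)\ge2$ \cite{DH}. If $c(D)\ge3$, then $W(D,1)=W(D)-2W(D-2E)$ (Welschinger's formula; see \cite{W,Br2}).
\end{enumerate}

By (P1) and (P2), every class with $W(D)\ne0$ and $c(D)\ge2$ lies in $\CC$. In particular, $\CC$ contains $L$ and all $L-E_i$, so its interior is non-empty. Our main object is the $G$-invariant series
\begin{equation}\label{defV}
V=\sum_{D\in\Pic_k,\ c(D)\ge2}\frac{W(D)}{(c(D)-2)!}\,q^D .
\end{equation}
By (\ref{ineq}), the formal series supported in finitely many translates of $\CC$ form a ring. It contains $V$ and all Laurent polynomials in $q$. We write $[q^D]f$ for a coefficient of a series $f$, and $\supp f$ for the set of its exponents.

\subsection{Solomon's recursive formulas}\label{solomon}

Solomon's relations were proved by Chen \cite[Theorem 1.1]{Ch}. We use them in the form with Welschinger's signs \cite[Theorem 1]{CZ}, and only in two special cases.

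The first case is the first relation, for one pair of conjugate points, with both divisor insertions proportional to an exceptional class $E=E_i$. If $r=c(B)-3\ge1$ and $BE$ is odd, it reads
\begin{multline}\label{S}
-W(B,1)=\sum_{c(B')=1}(B'E)^2\,\bigl(B'(B-2B')\bigr)\,GW(B')\,W(B-2B')\\
+\sum_{B_1+B_2=B}(B_1E)\left[(B_2E)\binom{r-1}{c(B_1)-2}-(B_1E)\binom{r-1}{c(B_1)-1}\right]W(B_1)W(B_2).
\end{multline}
The general relation has one more term, which involves $GW(B/2)$ and is absent when $BE$ is odd.

The second case is that of the plane. For a single variable $q$, put
$$
A_l=\sum_{3d-1\ge2l}W(dL,l)\,q^d\,\frac{s^{3d-1-2l}}{(3d-1-2l)!},\qquad v=A_0' ,
$$
where a prime stands for $\partial/\partial s$, and let $\theta=q\,\partial/\partial q$. The first relation for $l=1,2$ and the second relation for $l=2$ read
\begin{align}
A_1'&=(\theta v)^2-v'\,\theta^2A_0,\label{S1}\\
A_2'&=2\,\theta v\cdot\theta A_1'-v'\,\theta^2A_1-A_1''\,\theta^2A_0+2q^2,\label{S2}\\
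A_2&=\theta v\cdot\theta A_1-A_1'\,\theta^2A_0.\label{S3}
\end{align}

\section{Triple point formulas}\label{triple}

\subsection{One additional point}

\begin{proposition}\label{one}
Let $D\in\Pic_k$ satisfy $c(D)\ge5$, and let $E=E_{k+1}$. Then
\begin{multline}\label{T}
W(D)-3W(D-2E)+3W(D-3E)\\
=\sum_{D_1+D_2=D}\binom{c(D)-5}{c(D_1)-2}W(D_1)W(D_2),
\end{multline}
where the sum is taken over splittings in $\Pic_k$.
\end{proposition}

\begin{proof}
Apply (\ref{S}) on $\PP^2_{k+1}$ to $B=D-E$, so that $BE=1$ and $r=c(D)-4$. By (P4) and (P1),
$$
W(B,1)=W(D-E)-2W(D-E-2E_{k+2})=W(D)-2W(D-2E).
$$

Consider a non-zero term of the first sum. If $B'E<0$, then $B'=E$ by (P2), and the term equals $3W(D-3E)$. If $B'E>0$, then $(B-2B')E<0$, so $B-2B'=E$. This gives $c(B)=3$, which is excluded.

In the second sum, (P2) leaves three possibilities for a non-zero term.
\begin{itemize}
\item $B_1=E$. The term equals $-W(D-2E)$.
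\item $B_2=E$. Then $c(B_1)=r+2$, and both binomial coefficients vanish.
\item $B_1=D_1-E$ and $B_2=D_2$, with $D_1,D_2\in\Pic_k$ and $c(D_1)\ge2$. By (P4), the term equals $-\binom{c(D)-5}{c(D_1)-2}W(D_1)W(D_2)$.
\end{itemize}
Collecting the terms gives (\ref{T}).
\end{proof}

\begin{rem}
For $D=3L$, formula (\ref{T}) reads $8-3\cdot1+0=4+1$. For $D=4L$, with the values $W(4L)=240$ and $W(4L-2E)=48$ listed in \cite{IKS3}, it reads $240-3\cdot48+3\cdot1=7\cdot8+35+8$.
\end{rem}

\subsection{Powers of the generating series}

Put $\gamma_0=1$, $\gamma_2=-3$, $\gamma_3=3$.

\begin{proposition}\label{powers}
Let $j\ge0$, and let $D\in\Pic_k$ satisfy $c(D)\ge3j+2$. Then
\begin{multline}\label{Tj}
\frac{(c(D)-2j-2)!}{j+1}\,[q^D]\,V^{j+1}\\
=\sum_{e\in\{0,2,3\}^j}\gamma_{e_1}\cdots\gamma_{e_j}\,W(D-e_1E_{k+1}-\ldots-e_jE_{k+j}).
\end{multline}
\end{proposition}

\begin{proof}
For $h\ge k$ put
$$
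V_h=\sum_{D\in\Pic_h,\ c(D)\ge2}W(D)\,q^D\,\frac{s^{c(D)-2}}{(c(D)-2)!}.
$$
Let $t=q^{-E_{h+1}}$. For a series $Y=\sum_{m\ge0}t^mY^{(m)}$, whose coefficients $Y^{(m)}$ have exponents in $\Pic_h$, define
$$
T_hY=3Y^{(3)}-3\,\partial_sY^{(2)}+\partial_s^3Y^{(0)} .
$$
The operator $T_h$ commutes with $\partial_s$. By (P4), we have $V_{h+1}=V_h+tV_h'+O(t^2)$. Proposition \ref{one} says that $T_hV_{h+1}=V_hV_h'$.

The series with $Y^{(1)}=\partial_sY^{(0)}$ are exactly those which have no term linear in $t$ after the substitution $s\mapsto s-t$. They form a ring. For such a series, Taylor's formula shows that $T_hY$ is three times the coefficient of $t^3$ after the substitution. On series without a linear term, this coefficient obeys the Leibniz rule. Therefore
$$
T_h\left(\frac{V_{h+1}^{\,l}}{l}\right)=V_h^{\,l-1}\cdot V_hV_h'=\partial_s\left(\frac{V_h^{\,l+1}}{l+1}\right),\qquad l\ge1 .
$$
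By induction,
$$
T_kT_{k+1}\cdots T_{k+j-1}V_{k+j}=\partial_s^{\,j}\left(\frac{V_k^{\,j+1}}{j+1}\right).
$$
The coefficient of $q^D$ in $V_k^{\,j+1}$ is $s^{c(D)-2j-2}\,[q^D]V^{j+1}$. Comparing the coefficients of $q^Ds^{c(D)-3j-2}$ on the two sides, we obtain (\ref{Tj}).
\end{proof}

\section{Polynomials in the generating series}\label{polynomials}

\subsection{An auxiliary statement}

\begin{lem}\label{plane}
The series $\sum_{d\ge1}W(dL)\,x^d/(3d-2)!$ is transcendental over $\Q(x)$.
\end{lem}

\begin{proof}
Differentiating (\ref{S3}) in $s$ and comparing with (\ref{S2}), we get $\theta(v'\,\theta A_1-A_1'\,\theta v)=2q^2$. All the series are divisible by $q$, so
\begin{equation}\label{wr}
v'\,\theta A_1-A_1'\,\theta v=q^2 .
\end{equation}
Since $v=qs+O(s^4)$, we can use $(q,v)$ as independent variables in $\Q[q^{\pm1}][[s]]$. Let $\partial$ be the derivative in $v$, and let $\vartheta$ be the operator $q\,\partial/\partial q$ at fixed $v$. These operators commute, and
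$$
\partial Y=\frac{Y'}{v'},\qquad \vartheta Y=\theta Y-\frac{\theta v}{v'}\,Y' .
$$
After division by $v'$, equations (\ref{wr}) and (\ref{S1}) become
$$
\vartheta A_1=q^2\,\partial s,\qquad \partial A_1=-\vartheta(\theta A_0).
$$
Furthermore, $\partial(\theta A_0)=\theta v/v'=-\vartheta s$. Hence $\partial^2A_1=\vartheta^2s$, and so $\vartheta^3s=q^2\partial^3s$.

By homogeneity, $s=\sum_{j\ge0}\sigma_j\,q^{-2j-1}v^{3j+1}$ with $\sigma_0=1$. The last equation gives
$$
\sigma_j=(-1)^j\,\frac{\bigl(1\cdot3\cdots(2j-1)\bigr)^3}{(3j+1)!}.
$$
Thus every prime of the form $3j+1$ divides the denominator of some coefficient. By Eisenstein's theorem, only finitely many primes divide the denominators of an algebraic power series with rational coefficients. So, for $q=1$, the series $s(v)$ is transcendental. The same then holds for its inverse $v(s)=s^{-2}\sum W(dL)s^{3d}/(3d-2)!$.
\end{proof}

\subsection{The zero estimate}

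Let $\omega$ be a real linear form which is non-negative on $\CC$. For a series $f$, put
$$
\ord_\omega f=\inf\{\omega(\beta)\ :\ \beta\in\supp f\}.
$$
We call $\omega$ \emph{interior} if it is positive on $\CC\setminus\{0\}$. A non-zero form which is non-negative on $\CC$ and is not interior is called a \emph{boundary form}. An example is $D\mapsto DE_1$.

\begin{proposition}\label{zero}
Let $f=\sum_{l=0}^Ia_lV^l$, where the $a_l$ are Laurent polynomials over $\Q$, not all zero, whose exponents have norm at most $M$. Then $f\ne0$, and every boundary form $\omega$ satisfies
\begin{equation}\label{bound}
\ord_\omega f\le(M+I)\,\|\omega\| .
\end{equation}
\end{proposition}

\begin{proof}
Fix a boundary form $\omega$. We shall find an exponent of $f$ on which $\omega$ is at most $(M+I)\|\omega\|$. This proves both assertions. Put
$$
\mathcal B=\{\beta\in G\cdot L\ :\ \omega(\beta)\le\omega(L)\},
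$$
and note that $0\le\omega(L)\le\|\omega\|$.

\medskip
{\bf (1)} Assume that $\mathcal B$ is infinite, and pick $\beta\in\mathcal B$ with $\|\beta\|>2M$.

Let $\lambda$ be an interior form which is injective on $\Pic_k$. Every non-zero series has a unique exponent minimizing $\lambda$, which we call its leading exponent. Leading exponents add under multiplication.

The form $d+\sum m_i$ coincides with the norm on $\CC$. It equals $1$ at $L$ and is at least $2$ at the other non-zero lattice points of $\CC$. For a small generic perturbation of this form, the leading exponent of $V$ is $L$. By $G$-invariance, we can choose $\lambda$ so that the leading exponent of $V$ is $\beta$.

If $a_l\ne0$, the leading exponent of $a_lV^l$ is $\alpha_l+l\beta$, where $\|\alpha_l\|\le M$. These exponents are pairwise distinct because $\|\beta\|>2M$. So one of them is the leading exponent of $f$, and $\omega(\alpha_l+l\beta)\le(M+I)\|\omega\|$.

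\medskip
{\bf (2)} From now on $\mathcal B$ is finite, so $\omega$ attains its minimum on $G\cdot L$. Replace the basis $L,E_1,\ldots,E_k$ by its image under a suitable element of $G$. This affects neither $V$ nor $\CC$, and we keep the original norm. We can thus assume that $\ell=\omega(L)$ is the minimum and that the numbers $\mu_i=\omega(E_i)$ are non-increasing. Since $2L-E_1-E_2-E_3\in G\cdot L$, we have
$$
\mu_1\ge\ldots\ge\mu_k,\qquad \mu_1+\mu_2+\mu_3\le\ell,\qquad 0\le\ell\le\|\omega\| .
$$
Put $F=L-E_1$. We claim that
\begin{equation}\label{claim}
\mu_3\le0,\qquad\text{and either }\ \omega(L)=0\ \text{ or }\ \omega(F)=0 .
\end{equation}

Take a non-zero $D=dL-\sum m_iE_i\in\CC$ with $\omega(D)=0$, and suppose that $\mu_3>0$. In the identity
\begin{multline*}
\omega(D)=(\ell-\mu_1-\mu_2-\mu_3)d+(\mu_1-\mu_3)(d-m_1)+(\mu_2-\mu_3)(d-m_2)\\
+\mu_3\,c(D)+\sum_{i>3}(\mu_3-\mu_i)m_i
\end{multline*}
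all the summands are non-negative, so all of them vanish. In particular, $c(D)=0$. By (\ref{ineq}), this forces $m_1<d$ and $m_2<d$. Hence, for some $h\ge3$,
$$
\mu_1=\ldots=\mu_h=\ell/3,\qquad m_i=0\quad\text{for } i>h .
$$
The subgroup $G_h\subset G$ then preserves $\omega$, so the orbit $G_h\cdot L$ is contained in $\mathcal B$ and is finite. The sum $\Lambda$ of its elements is a $G_h$-invariant combination of $L,E_1,\ldots,E_h$. It is therefore proportional to $3L-E_1-\ldots-E_h$, and $\Lambda D$ is proportional to $c(D)=0$. But $(wL)D=\deg(w^{-1}D)>0$ for every $w\in G$, a contradiction.

Thus $\mu_3\le0$. Writing $\mu^+=\max(\mu,0)$, we obtain from (\ref{ineq})
$$
0=\omega(D)\ge\ell d-\mu_1^+(m_1+m_2)\ge(\ell-\mu_1^+)\,d=\min\bigl(\omega(L),\omega(F)\bigr)\,d .
$$
This proves (\ref{claim}).

\medskip
{\bf (3)} In each case of (\ref{claim}), we define a series $U$, a class $\nu$ and a linear form $\omega'$ such that:
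\begin{itemize}
\item $\omega$ and $\omega'$ are non-negative on $\supp U$, and $\omega(\nu)=0$;
\item the part $\overline U$ of $U$ on which $\omega'$ vanishes is a transcendental power series in $q^\nu$.
\end{itemize}

If $\omega(L)=0$, take $U=V$, $\nu=L$ and $\omega'=\sum m_i$. The series $\overline U$ is transcendental by Lemma \ref{plane}.

Otherwise $\omega(F)=0$, that is, $\mu_1=\ell$. Take $\nu=F$. For a class $\beta=dL-\sum m_iE_i$, write $a=d-m_1$. If $\beta\in\supp V$, then $0\le m_i\le a$ for $i\ge2$. If moreover $a=0$, then $\beta=dF$, and $d=1$ by (P2). So $a\ge1$ on the support of $V-q^F$. Put
$$
\begin{array}{lll}
S=L-E_2,\quad&\omega'=2a-m_2+\sum_{i\ge3}m_i,\quad&\text{if }\mu_2>0,\\[4pt]
S=L,&\omega'=a+\sum_{i\ge2}m_i,&\text{if }\mu_2\le0,
\end{array}
$$
and let $U=q^{-S}(V-q^F)$. For $\beta\in\supp(V-q^F)$ we have
$$
\omega(\beta)=\ell a-\sum_{i\ge2}\mu_im_i\ge(\ell-\mu_2^+)\,a=\omega(S)\,a\ge\omega(S).
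$$
Also $\omega'(\beta)\ge1=\omega'(S)$, with equality only for $\beta=S+bF$, $b\ge0$. By (P3),
$$
\overline U=\sum_{b\ge0}\frac{q^{bF}}{(2b+c(S)-2)!}.
$$
This is an entire function of $q^F$ and not a polynomial, so it is transcendental.

\medskip
{\bf (4)} Rewrite $f$ as $\sum_{l=0}^Ib_lU^l$. The $b_l$ are Laurent polynomials, not all zero. In the first case of (3) they coincide with the $a_l$. In the second case their exponents have the form $\alpha+l_1S+l_2F$, with $\|\alpha\|\le M$ and $0\le l_1\le I$, and we have $0\le\omega(S)\le\ell$. In both cases $\omega\le(M+I)\|\omega\|$ on all exponents of the $b_l$.

Among all these exponents, keep those that minimize $\omega$, and among the latter keep those that minimize $\omega'$. Let $\overline b_l$ be the corresponding parts of the $b_l$. The part of $f$ on which $\omega$ and $\omega'$ take these two minimal values is $\sum\overline b_l\,\overline U^{\,l}$. It is non-zero: split the exponents into cosets of $\Z\nu$ and use the transcendence of $\overline U$. Any of its exponents is the required one.
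\end{proof}

\subsection{The auxiliary polynomial}

We need the following theorem of Duistermaat and van der Kallen \cite{DK}: \emph{if the Newton polytope of a complex Laurent polynomial contains the origin, then some positive power of the polynomial has a non-zero constant term.}

\begin{proposition}\label{aux}
Let $\Delta$ be a rational point of degree $1$ in the interior of $\CC$. For every sufficiently large $R$ there exist a positive integer $M$, a rational number $\tau\ge RM$, a positive integer $N_0$ with $N_0\tau\Delta\in\Pic_k$, and a series
$$
f=\sum_{l=0}^{M}a_lV^l ,
$$
where the $a_l$ are Laurent polynomials with exponents of norm at most $M$, such that
$$
\bigl|\,[q^{N\tau\Delta}]\,f^N\,\bigr|\ge1
$$
whenever $N=N_0p$ and $p$ is a sufficiently large prime.
\end{proposition}

\begin{proof}
Let $\CC$ contain the ball of radius $\eta>0$ around $\Delta$. Then $\omega(\Delta)\ge\eta\|\omega\|$ for every form $\omega$ that is non-negative on $\CC$. Assume $R>2/\eta$.

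\medskip
{\bf (1)} Let $n(M)$ be the number of lattice points of norm at most $M$. The ratio $n((4R+5)M)/n(M)$ is bounded for $M\ge1$. Take an integer $I$ above this bound, and put $M=I$.

Consider the series $f=\sum_{l=0}^Ma_lV^l$ with unknown rational coefficients in the $a_l$. There are $(M+1)\,n(M)$ unknowns. Every exponent of $f$ is within distance $M$ of $\CC$. By (\ref{ineq}), the exponents of degree at most $RM$ have norm at most $(4R+5)M$, so there are fewer of them than unknowns. Hence we can choose the $a_l$, not all zero, so that
\begin{equation}\label{high}
\deg\beta>RM\qquad\text{for all }\beta\in\supp f .
\end{equation}
By Proposition \ref{zero}, $f\ne0$.

\medskip
{\bf (2)} Let $\mathcal N$ be the closed convex hull of $\supp f+\CC$. Since $\Delta$ is interior to $\CC$, all its large multiples belong to $\mathcal N$. Let $\tau$ be the smallest number with $\tau\Delta\in\mathcal N$. By (\ref{high}), $\tau\ge RM$.

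Choose a non-zero linear form $\omega$ which attains its minimum on $\mathcal N$ at the boundary point $\tau\Delta$. Then $\omega$ is non-negative on $\CC$, and
$$
\ord_\omega f=\tau\,\omega(\Delta)\ge RM\eta\,\|\omega\|>2M\|\omega\| .
$$
By Proposition \ref{zero}, the form $\omega$ is interior.

Consequently, only finitely many exponents of $f$ lie below any given level of $\omega$. The part $g$ of $f$ on which $\omega$ is minimal is thus a non-zero Laurent polynomial. Moreover, there is $\kappa>0$ such that $\omega(\gamma)\ge\kappa\|\gamma\|$ for $\gamma\in\CC$ and
$$
\omega(\beta)-\ord_\omega f\ge\kappa(1+\|\beta\|)\qquad\text{for }\beta\in\supp f\setminus\supp g .
$$
Write $\tau\Delta$ as a limit of sums of a convex combination of $\supp f$ and a vector of $\CC$. By these inequalities, the contributions of $\CC$ and of $\supp f\setminus\supp g$ tend to zero. So $\tau\Delta$ lies in the Newton polytope of $g$.

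The affine span of this polytope is rational, and $\omega$ is a positive constant on it. It therefore meets the line $\R\Delta$ in a single point, and $\tau$ is rational.

\medskip
{\bf (3)} Multiplying $f$ by a constant, we can assume that $g$ has integer coefficients. Take an integer $u>0$ with $u\tau\Delta\in\Pic_k$, and apply the theorem of Duistermaat and van der Kallen to $q^{-u\tau\Delta}g^u$. We get a multiple $N_0$ of $u$ for which the integer $z=[q^{N_0\tau\Delta}]\,g^{N_0}$ is non-zero.

Let $p$ be a prime that does not divide $z$, and let $N=N_0p$. Since $g(q)^{N}\equiv g(q^p)^{N_0}\pmod p$, the integer $[q^{N\tau\Delta}]\,g^N$ is congruent to $z$ and hence is non-zero. It equals $[q^{N\tau\Delta}]\,f^N$, because $\omega(N\tau\Delta)=N\ord_\omega f$.
\end{proof}

\section{Asymptotics of Welschinger invariants}\label{asymptotics}

\subsection{The lower bound}

By a \emph{correction} of $D\in\Pic_k\otimes\R$ we mean a class
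$$
D'=B-e_1E_{k+1}-\ldots-e_jE_{k+j},\qquad B\in\Pic_k,\quad j\ge0,\quad e_i\in\{2,3\}.
$$
Its \emph{size} is $\|D'-D\|=\|B-D\|+e_1+\ldots+e_j$.

\begin{thm}\label{main}
For every $k\ge3$ and every $\eps>0$ there is $d_0$ with the following property. Each class $D\in\CC\cap\Pic_k$ of degree $d\ge d_0$ has a correction $D'$ of size at most $\eps d$ such that
$$
\log|W(D')|\ge(-DK-\eps d)\log d .
$$
\end{thm}

\begin{proof}
{\bf (1)} Fix a rational point $\Delta$ of degree $1$ in the interior of $\CC$, and note that $c(\Delta)>0$. Take a large $R\ge6/c(\Delta)$, and let $f,M,\tau,N_0$ be given by Proposition \ref{aux}. Let $H$ be the sum of the absolute values of all the coefficients of $a_0,\ldots,a_M$. For a large prime $p$, put $N=N_0p$ and $x=N\tau$. Then $MN\le x/R$.

The series $f^N$ is a linear combination of the series $q^\alpha V^l$ with $\|\alpha\|\le x/R$ and $l\le x/R$. The absolute values of the coefficients in this combination add up to at most $H^N$. By Proposition \ref{aux}, for some such $\alpha$ and $l$ the class $B=x\Delta-\alpha$ satisfies
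$$
\bigl|\,[q^B]\,V^l\,\bigr|\ge H^{-N}.
$$
We have $c(B)\ge xc(\Delta)-3x/R\ge3x/R$. In particular, $B\ne0$, so $l\ge1$. Also $c(B)\ge3l$, so Proposition \ref{powers} applies with $j=l-1$. Since $|\gamma_0|+|\gamma_2|+|\gamma_3|=7$, one of the classes $D'$ on the right-hand side of (\ref{Tj}) satisfies
$$
|W(D')|\ge\frac{(c(B)-2l)!}{l\,7^{\,l-1}H^N}.
$$
By (P1) and (P4), we can discard the additional points of multiplicity zero. Then $D'$ is a correction of $x\Delta$, and Stirling's formula gives
\begin{equation}\label{est}
\|D'-x\Delta\|\le\frac{4x}{R},\qquad
\log|W(D')|\ge\Bigl(c(\Delta)-\frac5R\Bigr)x\log x-O(x).
\end{equation}
The implied constant does not depend on $p$.

The ratio of consecutive primes tends to $1$, and $R$ can be taken arbitrarily large. So (\ref{est}) implies the following. For every $\delta>0$ and every sufficiently large real $x$, the vector $x\Delta$ has a correction $D'$ of size at most $\delta x$ with
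$$
\log|W(D')|\ge(c(\Delta)-\delta)\,x\log x .
$$

\medskip
{\bf (2)} Put $\delta=\eps/4$. The section of $\CC$ by the hyperplane of degree $1$ is a compact convex set with non-empty relative interior. Choose finitely many rational interior points $\Delta$ such that every point of the section is within $\delta$ of one of them.

Given $D$ of large degree $d$, pick such a $\Delta$ with $\|D-d\Delta\|\le\delta d$, and apply (1) with $x=d$. The resulting class $D'$ is a correction of $D$ of size at most $2\delta d$. Since $d\,c(\Delta)\ge c(D)-3\delta d$, it satisfies the required inequality.
\end{proof}

\subsection{Logarithmic equivalence}

\begin{cor}\label{ray}
Let $k\ge3$, and let $D$ be a nef class on $\PP^2_k$ with $-DK>0$. Then there are corrections $D_n$ of $nD$, of size $o(n)$, such that
$$
\lim_{n\to\infty}\frac{\log|W(D_n)|}{n\log n}
=\lim_{n\to\infty}\frac{\log GW(D_n)}{n\log n}=-DK .
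$$
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $nD$, with $\eps$ tending to zero sufficiently slowly. This gives corrections $D_n$ of size $o(n)$ with
$$
\log GW(D_n)\ge\log|W(D_n)|\ge(c(D)-o(1))\,n\log n .
$$

For the opposite bound, we use the argument of \cite[Lemma 5]{IKS1} (see also \cite[section 3]{IKS2}). The branches of a rational curve at an $m$-fold point can be made to pass through $m$ nearby points in any order. Hence, for $D_n=d_nL-\sum m_{i,n}E_i$,
$$
GW(D_n)\cdot\prod_i m_{i,n}!\le GW(d_nL).
$$
Write $D=dL-\sum m_iE_i$. We have $d_n=nd+o(n)$, and $m_{i,n}=nm_i+o(n)$ for $i\le k$. Also $\log GW(d_nL)=3d_n\log d_n+O(d_n)$ \cite{DI}. Therefore $\log GW(D_n)\le(3d-\sum m_i+o(1))\,n\log n$.
\end{proof}

\begin{cor}\label{curves}
Let $D$ and $D_n$ be as in Corollary \ref{ray}. For any generic real position of the blown-up points and of $c(D_n)-1$ further points, let $\rho_n$ be the number of real rational algebraic curves of class $D_n$ through the latter points. Then
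$$
\log\rho_n=(-DK)\,n\log n+o(n\log n),
$$
uniformly in the position of the points.
\end{cor}

\begin{proof}
For large $n$ we have $c(D_n)\ge2$. By \cite[Theorem 4.1]{GP}, the number $GW(D_n)$ then counts irreducible immersed algebraic curves, each with multiplicity one. Under a small real perturbation of the complex structure these curves persist, the real ones remain real, and the imaginary ones remain imaginary. Hence $|W(D_n)|\le\rho_n\le GW(D_n)$.
\end{proof}

\begin{rem}
(1) The classes $D_n$ do not depend on the position of the points. The proof does not identify them: it bounds from below a linear combination of Welschinger invariants of classes close to $nD$.

(2) The two parts of the correction have different origins. The shift inside $\Pic_k$ comes from the coefficients $a_l$ of the auxiliary polynomial. The additional double and triple points come from its degree in $V$. It remains open whether they can be removed, as (\ref{conj}) predicts.
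\end{rem}

\end{document}
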